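# Denoising with expert advice: a square-root law and a channel dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** An arbitrary sequence of length $n$ is observed through a known memoryless channel, and we are given $N$ arbitrary denoisers. Can we do as well as the best of them? For all full-rank channels with positive entries, all erasure channels and all informative binary-input channels, we show that this is possible exactly when $\log N=o(\sqrt n)$. The minimax probability of falling behind by a fixed small amount is of order $\min\{1,\log(nN)/\sqrt n\}$, and a polynomial-time black-box algorithm attains it. We also characterize the discrete channels on which one can match the best of any two denoisers, which settles a problem of Ordentlich. Invertibility of the channel is not enough. Finally, in Gaussian noise the minimax price of aggregating $N$ arbitrary estimators is of order $\min\{1,\log N/\sqrt n\}$.

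## 1. The problem and previous results

Let $W(z|x)$ be a channel between finite alphabets $\mathcal X$ and $\mathcal Z$. Let $\Lambda:\mathcal X\times\mathcal A\to[0,1]$ be a loss with a finite action set $\mathcal A$. Subtracting a function of $x$ changes no regret, so we may assume $\min_a\Lambda(x,a)=0$. Put $L(x,y)=\frac1n\sum_i\Lambda(x_i,y_i)$. Logarithms are natural.

An unknown individual sequence $x\in\mathcal X^n$ produces the channel output $Z\in\mathcal Z^n$. The *experts* are arbitrary maps $f_1,\dots,f_N:\mathcal Z^n\to\mathcal A^n$. A possibly randomized denoiser $g$ competes with a genie that sees both $x$ and $Z$:
$$\mathrm{Reg}=L(x,g(Z))-\min_jL(x,f_j(Z)).$$
We study three minimax quantities:
$$\begin{aligned}
\mathsf P_n(N,\epsilon)&=\max_f\min_g\max_x\ \mathbb P(\mathrm{Reg}>\epsilon),\\
\mathsf R_n(N)&=\max_f\min_g\max_x\ \mathbb E\,\mathrm{Reg}_+,\\
\mathsf D_n(N)&=\max_f\min_g\max_x\ \big[\mathbb EL(x,g(Z))-\min_j\mathbb EL(x,f_j(Z))\big].
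\end{aligned}$$
All three are nondecreasing in $N$. Also $\mathsf D_n\le\mathsf R_n$ and $\epsilon\mathsf P_n\le\mathsf R_n$.

In sequential prediction, one can compete with any $N$ experts when $\log N=o(n)$ [1]. For denoising, the following was known.

- **Structured experts.** The DUDE [2] competes with sliding-window denoisers, and lower bounds for that class appear in [3]. Moon and Weissman's S-DUDE [4] competes with sliding-window denoisers that switch $o(n)$ times, and no scheme can handle linearly many switches. For a fixed window, this is again the threshold $\log N=o(n)$, and $\mathbb P(\mathrm{Reg}>\epsilon)$ is exponentially small. Causal experts reduce to prediction [5].
- **Arbitrary experts.** Ordentlich [6] asked whether $\mathsf D_n(2)\to0$ in the setting of the DUDE, where $W$ has linearly independent rows. He proved this for the binary symmetric channel, by a method he notes is not computationally practical. He suggested that the approach should apply to other channels.
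- **Gaussian noise.** For affine estimators with bounded operator norms, the normalized price of matching the best estimator is of order $\log N/n$ (Bellec [7]; see Peng [8] for convex and linear aggregation). Bellec and Zhang [9] treat Lipschitz estimators, with a remainder that depends on the Lipschitz constant and grows polynomially in $N$.

To my knowledge, three questions remained open: how many arbitrary experts one can compete with, on which channels, and at what price in Gaussian noise.

## 2. Results

Call $W$ **regular** if its rows are linearly independent and each output is possible either under all inputs or under at most one. This includes every full-row-rank channel with positive entries, every erasure channel with erasure probability below 1, and every binary-input channel with distinct rows.

Call the loss **nontrivial** if, for some output $z_0$, no action has zero loss for all $x$ with $W(z_0|x)>0$. Otherwise a symbol-by-symbol rule always has zero loss.

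**Theorem 1 (square-root law).** *Let $W$ be regular and $\Lambda$ nontrivial. There are positive constants $c,C,\epsilon_0,n_0$, depending only on $W$ and $\Lambda$, such that the following holds. For $n\ge n_0$, $N\ge2$, $0<\epsilon\le\epsilon_0$ and $\rho=\min\{1,\log(nN)/\sqrt n\}$,*
$$c\rho\le\mathsf P_n(N,\epsilon)\le C\rho/\epsilon^3,\tag{1}$$
$$c\min\{1,\log N/\sqrt n\}\le\mathsf D_n(N)\le\mathsf R_n(N)\le C\rho^{1/3}.\tag{2}$$
*Hence each of the three quantities tends to zero if and only if $\log N=o(\sqrt n)$. The upper bounds are attained by an algorithm that calls each expert $\lceil\sqrt n\rceil$ times and uses $O(Nn^{3/2})$ further operations.*

Even for two experts, the optimal failure probability is of order $\log n/\sqrt n$.

For general channels we need a single-letter condition. Call $W$ **flat** if there is a finite-valued Markov chain $U-X-Z$, with $Z$ the output of $W$ on input $X$, such that

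1. given $U=u$, the law of $Z$ is its unconditional law $Q$ conditioned on some set $S_u$, and
2. $I(U;X|Z)>0$.

**Theorem 2 (dichotomy).** *Let $W$ be any discrete memoryless channel.*

*(a) If $W$ is flat, there is a two-action loss for which $\liminf_n\mathsf D_n(2)>0$.*

*(b) If $W$ is not flat, then for every loss, $\mathsf R_n(N_n)\to0$ whenever $\log N_n=n^{o(1)}$.*

So Ordentlich's question has a positive answer for all losses exactly on the non-flat channels. On those channels, a single sequence of denoisers is asymptotically as good as every computable sequence, uniformly in $x$. Indeed, at length $n$ one can use the first $n$ of them as experts.

**Example.** Let $Z=X+\mathrm{Bernoulli}(p)$ modulo 3, with $0<p<1$. This channel is always invertible, and it is flat exactly when $p=1/2$.

For $p=1/2$, take $U=X$ uniform. Conversely, in any witness $X$ is nonconstant, so $Q$ has full support. Each $S_u$ is either the whole alphabet or a pair $\{x,x+1\}$. A pair forces $X=x$, hence $Q(x+1)/Q(x)=p/(1-p)$. Since $\sum_uP(u)1[z\in S_u]/Q(S_u)=1$ for all $z$, either all three pairs occur or none does. If none does, $U$ is independent of $Z$ and hence of $X$, violating condition 2. If all occur, multiplying the three ratios gives $p=1/2$.

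Next let $Y\sim\mathcal N(\theta,I_n)$ and $r(\theta,f)=\frac1n\mathbb E\|f(Y)-\theta\|^2$. Define
$$\mathsf G_n(N)=\sup_{f_1,\dots,f_N}\ \inf_g\ \sup_{\theta\in\mathbb R^n}\big[r(\theta,g)-\min_jr(\theta,f_j)\big],$$
where the $f_j$ range over all measurable estimators with finite risks.

**Theorem 3 (Gaussian aggregation).** *There are absolute constants $c,n_0>0$ such that for $n\ge n_0$ and $N\ge2$,*
$$c\min\{1,\log N/\sqrt n\}\le\mathsf G_n(N)\le\min\{1,\sqrt{2/n}\,(\log N+2)\}.$$

The last result reconciles Theorem 1 with the threshold $o(n)$ of [4]. Let $q$ be uniform on the outputs that are possible under all inputs, and put $W^\alpha=e^{-\alpha}W+(1-e^{-\alpha})q$.

**Proposition 4.** *Under the hypotheses of Theorem 1, the same algorithm, suitably tuned, satisfies the following for every $x$.*

*(a) If changing one noisy symbol changes at most $w\ge1$ output symbols of each expert, then $\mathbb E\,\mathrm{Reg}_+\le C(w\log(nN)/n)^{1/3}$.*

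*(b) For any fixed experts, running the algorithm for the channel $W^\alpha$ gives $\int_0^1\mathbb E_{W^\alpha}\mathrm{Reg}_+\,d\alpha\le C(\log(nN)/n)^{1/3}$.*

Part (a) covers the classes of [2, 4]. Part (b) says that for any class and any one sequence, $\log N=o(n)$ suffices at most noise levels.

**What is not settled.** I do not determine the exact order of the quantities in (2), or the dependence on $\epsilon$ in (1). For channels that are neither regular nor flat, the threshold for $\log N$ is only located between $n^{o(1)}$ and $\sqrt n$. The upper bounds in Theorems 2 and 3 are existence results.

## 3. The algorithm

The algorithm uses unbiased loss estimates, as in [4, 5], and Ordentlich's observation that a little extra noise is invisible in total variation [6]. Validation by masking or by added noise also appears in [10, 11]. To compete with the experts' losses on the *actual* observation, we add a recurrence argument.

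Let $\mathcal C$ be the set of outputs possible under all inputs. It is nonempty because the loss is nontrivial. Choose $\beta>0$ with $W(z|x)\ge\beta q(z)$ for all $x,z$. By linear independence there is a function $h$ with $\sum_zW(z|x)h(z,x')=1[x=x']$.

A symbol outside $\mathcal C$ identifies the input. Modify every expert to play a zero-loss action at such positions. This can only improve the experts.

Fix $p\in(0,1/2]$ and $T=\lceil\sqrt n\rceil$.

1. Set $Z^0=Z$. For $t=1,\dots,T$, obtain $Z^t$ from $Z^{t-1}$ by overwriting each coordinate, independently with probability $p$, by a fresh sample from $q$. Let $S$ be the set overwritten in the first step. Thus $Z^t$ is an output of the channel $W_t=(1-p)^tW+(1-(1-p)^t)q$.
2. For each $j$ and each $1\le t\le T$, give the candidate $y=f_j(Z^t)$ the score
$$\hat L_{j,t}=\frac1{pn}\sum_{i\in S}\sum_{x'\in\mathcal X}h(Z_i,x')\frac{W_t(Z^t_i|x')}{q(Z_i^t)}\Lambda(x',y_i).$$
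3. Output a candidate with the smallest score.

**The scores are accurate.** Fix $x,j,t$ and condition on $Z^t$. This fixes $y$. The pairs $(1[i\in S],Z_i)$ remain independent across $i$, and
$$\mathbb P(i\in S,\ Z_i=z\mid Z^t)=p\,W(z|x_i)\frac{q(Z_i^t)}{W_t(Z_i^t|x_i)}.$$
Hence the contribution of coordinate $i$ to $pn\hat L_{j,t}$ has conditional mean $p\Lambda(x_i,y_i)$. (When $Z_i^t\notin\mathcal C$, both are zero.) The contribution is bounded by a constant and is nonzero with conditional probability at most $p/\beta$. Bernstein's inequality gives
$$\mathbb P\big(|\hat L_{j,t}-L(x,f_j(Z^t))|>u\big)\le2e^{-cpnu^2},\qquad 0<u\le1.$$
Take $p=C_1\log(nN)/(nu^2)$ with $C_1$ large. With probability at least $1-1/n$, all $NT$ scores are then accurate to within $u$. On that event
$$\mathrm{Reg}\le2u+G_T,\tag{3}$$
where
$$F_t=\min_jL(x,f_j(Z^t)),\qquad G_s=\Big(\min_{1\le t\le s}F_t-F_0\Big)_+ .$$

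**Some candidate is good.** Let $a_s(V)$ denote $\mathbb E\min_{0\le t\le s}F_t$ when the chain starts from the output of channel $V$ on input $x$. We have $G_s=\min_{1\le t\le s}F_t-\min_{0\le t\le s}F_t$. The Markov property therefore gives $\mathbb EG_s=a_{s-1}(W_1)-a_s(W)$. Since $G_s$ is nonincreasing in $s$,
$$\mathbb EG_T\le\frac1T\sum_{s=1}^T\mathbb EG_s\le\frac1T+\frac1T\sum_{s=0}^{T-1}\big[a_s(W_1)-a_s(W)\big].\tag{4}$$
For each input symbol, the relative entropy of $W_1$ from $W$ is at most their $\chi^2$-divergence, which is at most $p^2/\beta$. By Pinsker's inequality, each bracket in (4) is at most $p\sqrt{n/(2\beta)}$. Thus
$$\mathbb EG_T\le n^{-1/2}+C\frac{\log(nN)}{u^2\sqrt n}.\tag{5}$$

In each application below, if the chosen $u$ exceeds $1$ or gives $p>1/2$, the claimed bound is trivial for large $C$.

**Upper bounds in Theorem 1.** Assume $\rho<1$, since otherwise they are trivial. For (1), take $u=\epsilon/4$ and apply Markov's inequality to $G_T$ in (3) and (5). For (2), take $u=\rho^{1/3}$. ∎

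**Proof of Proposition 4.** For (a), the modified experts satisfy $\mathbb EG_T\le\mathbb EG_1\le(w+1)p$. Take $u=(w\log(nN)/n)^{1/3}$.

For (b), the channels $W^\alpha$ with $0\le\alpha\le1$ are regular, with the same $q$ and $\beta$ and with uniformly bounded $h$. One step of the chain turns $W^\alpha$ into $W^{\alpha+\eta}$, where $\eta=-\log(1-p)\le2p$. Since $0\le a_s\le1$,
$$\int_0^1\big[a_s(W^{\alpha+\eta})-a_s(W^\alpha)\big]d\alpha\le\eta .$$
Integrate (4) and take $u=(\log(nN)/n)^{1/3}$. ∎

## 4. The lower bound in (1)

This section needs only a nontrivial loss and a channel whose rows are not all equal.

The clean sequence will be drawn from a random code. One expert denoises symbol by symbol, and the others each bet on one likely codeword. A denoiser that stays close to the first expert loses when one of the bets is right. A denoiser that departs from it loses on almost all of the unlikely codewords.

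**Constants.** Let $z_0$ witness nontriviality, and let $\mathcal X_0=\{x:W(z_0|x)>0\}$. Choose a full-support input law $P$ such that actions with different loss vectors on $\mathcal X_0$ have different posterior expected losses given $z_0$. This only requires avoiding finitely many hyperplanes. Let $\gamma>0$ be the smallest such difference.

Let $s(z)$ be a Bayes action for the output $z$. Some $x_0\in\mathcal X_0$ has $\lambda=\Lambda(x_0,s(z_0))>0$. Put $\kappa=P(x_0)W(z_0|x_0)$, and fix $\epsilon_0>0$ with
$$\lambda(\kappa/2-2\epsilon_0/\gamma)>\epsilon_0.$$

Under the i.i.d. input law $P^n$, let $Q$ be the law of the output sequence and $P(\cdot|z)$ the posterior. Let $\imath(x,z)=\log\big(W^n(z|x)/Q(z)\big)$, which has mean $nI$ with $I>0$. Let $\mathcal T$ be the set of pairs $(x,z)$ such that

- $|\imath(x,z)-nI|\le D\sqrt n$, and
- $(x_i,z_i)=(x_0,z_0)$ for at least $\kappa n/2$ indices $i$.

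By Chebyshev's inequality, $\mathcal T$ has probability at least $3/4$ for a suitable constant $D$ and large $n$. Call $z$ *good* if $\theta(z):=\mathbb P(\mathcal T\mid Z=z)\ge1/2$. Good outputs have $Q$-probability at least $1/2$.

By monotonicity we may assume $\log N\le\sqrt n$ and $\epsilon=\epsilon_0$.

**The prior.** For each integer $m$ with $|\log m-nI|\le(D+3)\sqrt n$, draw an independent codeword $x^m\sim P^n$. Give it prior mass $\pi_m=1/(mH)$, where $H=(2D+6)\sqrt n+o(1)$ is the normalizing constant. For a given $z$, put
$$w_m=\pi_me^{\imath(x^m,z)}\,1[(x^m,z)\in\mathcal T].$$
The joint probability of the index $m$ and the output $z$ is at least $Q(z)w_m$.

Below, $z$ is fixed and expectations are over the code. For $e^{-2\sqrt n}\le a<b\le1$,
$$\mathbb E\sum_mw_m1[a\le w_m\le b]=\sum_{x:(x,z)\in\mathcal T}P(x|z)\sum_{m:\ a\le\pi_me^{\imath(x,z)}\le b}\pi_m=\theta(z)\frac{\log(b/a)+o(1)}H.\tag{6}$$
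The last step holds because the inner sum runs over $e^{\imath}/(bH)\le m\le e^{\imath}/(aH)$, an interval contained in the index set.

Put $\tau=(nN)^{-1/4}$. Call $m$ *heavy* if $\tau\le w_m\le1$, and *light* if $e^{-2\sqrt n}\le w_m\le e^{-\sqrt n}$.

**The experts.** Let $f_1(z)=(s(z_i))_i$. If at most $N-1$ indices are heavy, assign to each heavy $m$ an expert whose output at $z$ has zero loss on $x^m$. All other expert outputs are arbitrary.

**Heavy weight.** Fix a good $z$. Let $A$ be the total weight of the heavy indices and let $\mu=\mathbb EA$. By (6), $\mu$ is of order $\rho$, and $\mu\le1$. Independence gives $\mathbb EA^2\le\mu+\mu^2\le2\mu$. Since $\min(A,1)\ge A-A^2/4$, we get $\mathbb E\min(A,1)\ge\mu/2$.

Let $A'=A$ if at most $N-1$ indices are heavy, and $A'=0$ otherwise. The expected number of heavy indices is at most $\mu/\tau$. For each $m$, apply Markov's inequality to the number of other heavy indices, which is independent of $w_m$. This gives
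$$\mathbb E(A-A')\le\mu\cdot\frac{\mu}{\tau(N-1)}\le C\mu\frac{(nN)^{1/4}\log(nN)}{N\sqrt n}=o(\mu),$$
uniformly in $N$. Hence $\mathbb E\min(A',1)\ge\mu/3$ for large $n$.

**Light weight.** By (6), the total weight $B$ of the light indices has mean at least $3c_1$, for a constant $c_1\in(0,1)$. Its variance is at most $e^{-\sqrt n}$. So $B\ge2c_1$ except with probability $O(e^{-\sqrt n})$.

**Every response fails on substantial weight.** Say that $y\in\mathcal A^n$ *fails on* $m$ if $L(x^m,y)-\min_jL(x^m,f_j(z))>\epsilon_0$. Let $e(y)$ be the mean of $L(X,y)-L(X,f_1(z))$ for $X\sim P(\cdot|z)$. Every coordinate contributes nonnegatively to $e(y)$.

*Case 1: $e(y)\le2\epsilon_0$.* Among the positions with $z_i=z_0$, at most $2\epsilon_0n/\gamma$ carry an action whose loss vector on $\mathcal X_0$ differs from that of $s(z_0)$. Thus, for $(x,z)\in\mathcal T$,
$$L(x,y)\ge\lambda(\kappa/2-2\epsilon_0/\gamma)>\epsilon_0.$$
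So $y$ fails on every heavy index that has an expert. These have total weight at least $A'$.

*Case 2: $e(y)>2\epsilon_0$.* By Hoeffding's inequality, the event $L(X,y)-L(X,f_1(z))\le\epsilon_0$ has $P(\cdot|z)$-probability at most $e^{-n\epsilon_0^2/2}$. The expected total weight of the codewords in this event obeys the same bound. So the expected number of light codewords in it is at most $\zeta=e^{2\sqrt n-n\epsilon_0^2/2}$.

By independence, there are $n$ or more of them with probability at most $\zeta^n$. A union bound over $y$ costs a factor $|\mathcal A|^n$. Hence, except with probability $O(e^{-\sqrt n})$, every $y$ in Case 2 fails on weight at least $B-ne^{-\sqrt n}\ge c_1$.

Combining the two cases, every good $z$ satisfies
$$\mathbb E\min_y\sum_{m:\ y\text{ fails on }m}w_m\ \ge\ \mathbb E\min(A',c_1)-O(e^{-\sqrt n})\ \ge\ c\rho.$$
Multiply by $Q(z)$ and sum over good $z$. For some code, every denoiser then has $\mathbb P(\mathrm{Reg}>\epsilon_0)\ge c\rho/2$ under the prior $\pi$, and hence for some $x$. ∎

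## 5. Experts as side information

For a random clean sequence $X$ and an observation $V$, write $\mathcal B(V)=\min_g\mathbb EL(X,g(V))$ for the Bayes risk. Let $A$ be an independent uniform $k$-subset of $\{1,\dots,n\}$, and define
$$\Delta_n(k)=\sup_{\text{laws of }X}\big[\mathcal B(Z)-\mathcal B(Z,A,X_A)\big].$$

**Lemma 5.** *For every channel and loss, all $1\le k\le n$ and all $N\ge2$,*
$$\mathsf R_n(N)\le\Delta_n(k)+\sqrt{2\log(2N+2)/k},\tag{7}$$
$$\Delta_n(k)\le\big\lceil k\log|\mathcal X|/\log N\big\rceil\,\mathsf D_n(N).\tag{8}$$

*Proof.* For (7), the minimax theorem for finite games lets us fix a law of $X$. Take $g=f_0$ to be its Bayes denoiser. Then
$$\mathbb E\,\mathrm{Reg}_+=\mathcal B(Z)-\mathbb E\min_{0\le j\le N}L(X,f_j(Z)).$$
An observer of $X_A$ can select, among $f_0(Z),\dots,f_N(Z)$, the one with the least average loss on $A$. Hoeffding's moment-generating-function bound holds for sampling without replacement. So the largest error of these $N+1$ averages has mean at most $\sqrt{\log(2N+2)/(2k)}$. The selection loses at most twice the largest error, which proves (7).

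For (8), apply the minimax theorem and then maximize over the experts. This gives
$$\mathsf D_n(N)=\sup\big[\mathcal B(Z)-\mathcal B(Z,J)\big],$$
where the supremum is over Markov chains $J-X-Z$ with $J$ taking at most $N$ values. Indeed, for fixed experts the best $J$ is the index of least risk at $X$. For fixed $J$ the best experts are the conditional Bayes denoisers.

Revealing two such variables in turn, and conditioning on the first, gives
$$\mathsf D_n(NN')\le\mathsf D_n(N)+\mathsf D_n(N').\tag{9}$$
For fixed $A$, the variable $X_A$ takes at most $|\mathcal X|^k$ values. So (8) follows. ∎

**End of the proof of Theorem 1.** By Section 4, $\mathsf R_n(\lfloor e^{\sqrt n}\rfloor)$ is bounded below by a positive constant. By (7), so is $\Delta_n(\lceil K\sqrt n\rceil)$ for a large constant $K$. Now (8) gives the lower bound in (2). ∎

## 6. Proof of Theorem 2

### 6.1 Flat channels

Let $(U,X,Z)$ witness flatness, and put $c_u=P(u)/Q(S_u)$. Then $P(u|z)=c_u1[z\in S_u]$.

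For a given loss, let $e(a|u,z)$ be the conditional expected loss of action $a$ given $(U,Z)=(u,z)$, minus its minimum over $a$. Put
$$d(u,u',z)=\min_a\big[e(a|u,z)+e(a|u',z)\big]\ge0.$$
Let $U'$ be a conditionally independent copy of $U$ given $Z$. We claim that for every $n$,
$$\mathsf R_n(2)\ge\tfrac12\exp(-1)\,\mathbb E\,d(U,U',Z).\tag{10}$$

We use a Poisson codebook, a device familiar from [12]. Independently for each word $u=(u_1,\dots,u_n)$, include a Poisson number of copies of $u$ with mean $\prod_ic_{u_i}$. Give each copy the weight $\prod_iQ(S_{u_i})$. The total weight $\Omega$ has mean $\sum_u\prod_iP(u_i)=1$.

If the codebook is nonempty, choose an entry $u$ with probability proportional to its weight. Then draw $X_i\sim P(\cdot|u_i)$ independently. Call $u$ *compatible* with $z$ if $z_i\in S_{u_i}$ for all $i$. The joint probability of an entry and an output $z$ is $Q^n(z)/\Omega$ if they are compatible, and zero otherwise.

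Whenever exactly two entries $u,u'$ are compatible with $z$, let the two experts play the Bayes responses to $(u,z)$ and $(u',z)$. The positive part of the regret is at least the excess loss over the expert for the true entry. Hence
$$\Omega\,\mathsf R_n(2)\ge\sum_{z\text{ with exactly two compatible entries }u,u'}Q^n(z)\,\frac1n\sum_id(u_i,u_i',z_i).$$
This also holds for an empty codebook.

For fixed $z$ with $Q^n(z)>0$, the compatible entries form a Poisson process with intensity $\prod_iP(u_i|z_i)$, whose total mass is 1. So there are exactly two with probability $\frac12\exp(-1)$, and in that case they are independent samples from that law. Taking expectations over the codebook proves (10).

It remains to choose the loss. Since $I(U;X|Z)>0$, there are pairs $(u,z)$ and $(u',z)$ of positive probability, a symbol $x_0$ and a number $t$ with
$$P(x_0|u,z)<t<P(x_0|u',z).$$
Take $\Lambda(x,0)=1[x=x_0]$ and $\Lambda(x,1)=t$. The two posteriors strictly prefer different actions, so $d(u,u',z)>0$. Thus $\inf_n\mathsf R_n(2)>0$. Lemma 5, with a large constant $k$, gives $\liminf_n\mathsf D_n(2)>0$. ∎

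For the ternary example with $p=1/2$ and Hamming loss, (10) gives $\mathsf R_n(2)\ge1/(4e)$ for every $n$.

### 6.2 A single-letter inequality

For a single-letter Markov chain $U-X-Z$, define
$$\mathsf V=\mathbb E\,\mathrm{Var}\Big(\log\frac{P(Z|U)}{P(Z)}\ \Big|\ U,X\Big).$$
This is a conditional variance of information density, as in the theory of channel dispersion [13].

**Lemma 6.** *Suppose $W$ is not flat. For every $\delta>0$ there is $K_\delta$ such that every finite-valued chain $U-X-Z$ satisfies $I(U;X|Z)\le\delta+K_\delta\mathsf V$.*

*Proof.* The rows of $W$ are linearly independent. Otherwise two input laws with disjoint supports would have the same output law, and a fair choice $U$ between them would witness flatness.

If the lemma fails, there is a sequence of chains with $I(U;X|Z)\ge\delta$ and $\mathsf V\to0$. Describe each chain by the law of the random probability vector $\nu=P(X=\cdot\,|U)$, and let $\bar\nu$ be its mean. Pass to a weakly convergent subsequence.

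We have $I(U;X|Z)=\varphi(\bar\nu)-\mathbb E\varphi(\nu)$, where $\varphi(\nu)$ is $H(X|Z)$ under the input law $\nu$. The function $\varphi$ is continuous. Also, $\mathsf V$ is the expectation of
$$\sum_{x:\ \nu(x)\bar\nu(x)>0}\nu(x)\,\mathrm{Var}_{Z\sim W(\cdot|x)}\log\frac{\nu W(Z)}{\bar\nu W(Z)}.$$
This function of $(\nu,\bar\nu)$ is nonnegative and lower semicontinuous, because each term is continuous on the open set where it is included. So the limiting chain $\nu-X-Z$ has $I(\nu;X|Z)\ge\delta$ and $\mathsf V=0$.

Put $Q=\bar\nu W$. Let $S$ be the level set of $z\mapsto\nu W(z)/Q(z)$ that contains $Z$. Since $\mathsf V=0$, the set $S$ is almost surely a function of $(\nu,X)$. Hence $(\nu,S)-X-Z$ is a Markov chain.

Given $(\nu,S)$, the law of $Z$ is $\nu W$ conditioned on $S$, which equals $Q(\cdot|S)$. By linear independence of the rows, the law of $X$ given $(\nu,S)$ also depends only on $S$. Therefore
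$$I(S;X|Z)=I(\nu,S;X|Z)\ge\delta.$$
The finite-valued variable $S$ witnesses flatness, a contradiction. ∎

### 6.3 Non-flat channels

We show that revealing a few clean symbols is almost useless, whatever the prior. Revealing random coordinates is the "pinning" device of [14].

We use two elementary facts. First, if $J$ takes at most $M$ values, then for any $V$,
$$\mathbb P(-\log P(J|V)>t)\le Me^{-t},\qquad\text{so}\qquad\|\log P(J|V)\|_2\le\log M+2.\tag{11}$$
Second, if $\xi=\log\big(P(X_i|V,V')/P(X_i|V)\big)$, then
$$\mathbb E\xi^2\le C(\mathbb E\xi)^{1/4},\tag{12}$$
with $C$ depending only on $|\mathcal X|$. To see this, note that $0\le\mathbb E\xi\le\log|\mathcal X|$. The inequality $\log t\le t-1$ and Pinsker's inequality give $\mathbb E\xi_-\le\sqrt{\mathbb E\xi/2}$, so $\mathbb E|\xi|\le C\sqrt{\mathbb E\xi}$. The third absolute moment is bounded by the tail estimate in (11). Finally, $\mathbb E\xi^2\le(\mathbb E|\xi|\;\mathbb E|\xi|^3)^{1/2}$.

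Fix any law of $X\in\mathcal X^n$. For a set $B$ of coordinates and $i\notin B$, put
$$\phi_{i,B}=\log\frac{P(X_i|X_B,Z)}{P(X_i|Z_{B^c})}.$$
The numerator equals $P(X_i|X_B,Z_{B^c})$, so $\mathbb E\phi_{i,B}=I(X_i;X_B|Z_{B^c})$. Let $\psi(b)\in[0,\log|\mathcal X|]$ be the average of this mean over all $|B|=b$ and $i\notin B$.

For $A\subset B$,
$$\phi_{i,B}-\phi_{i,A}=\log\frac{P(X_i|X_B,Z)}{P(X_i|X_A,Z)}+\log\frac{P(X_i|Z_{A^c})}{P(X_i|Z_{B^c})}.$$
Both terms have the form in (12). Hence $\psi$ is nondecreasing, and
$$\|\phi_{i,B}-\phi_{i,A}\|_2^2\le C\big(\mathbb E\phi_{i,B}-\mathbb E\phi_{i,A}\big)^{1/4}.\tag{13}$$

**Claim.** *If $k^3<n$, then for every $\delta>0$,*
$$\psi(k^3)\le\delta+CK_\delta\Big[\frac1k+\big(\psi(k^3)-\psi(k)\big)^{1/4}\Big].\tag{14}$$

*Proof.* Take disjoint sets $A,R$ with $|A|=k$ and $|A\cup R|=k^3+1$. Then $|R|\ge k^3/2$. Given $\mathcal F=\sigma(X,Z_{R^c})$, the variables $Z_i$ with $i\in R$ are independent. Therefore the maps
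$$\Pi_i\xi=\mathbb E[\xi\mid\mathcal F,Z_i]-\mathbb E[\xi\mid\mathcal F],\qquad i\in R,$$
are mutually orthogonal projections in $L^2$. Moreover, $\Pi_i$ annihilates every function of $(X,Z)$ that does not depend on $Z_i$.

Let $\Phi=-\log P(X_A|Z_{A^c})$. By Bayes' rule, for each $i\in R$,
$$\Phi=\phi_{i,A}-\log P(X_A|X_i,Z_{A^c}).$$
The last term does not depend on $Z_i$, since it is conditioned on $X_i$. Thus $\Pi_i\Phi=\Pi_i\phi_{i,A}$. Bessel's inequality and (11) give
$$\sum_{i\in R}\|\Pi_i\phi_{i,A}\|_2^2\le\|\Phi\|_2^2\le Ck^2.\tag{15}$$

Now fix $i\in R$, and put $B=(A\cup R)\setminus\{i\}$, $U=X_B$ and $V=Z_{(A\cup R)^c}$. Bayes' rule gives
$$\phi_{i,B}=\log\frac{P(X_i|U,V)}{P(X_i|V)}-\log\frac{P(Z_i|U,V)}{P(Z_i|V)}.$$
The first term is $\mathcal F$-measurable, and the second depends only on $\mathcal F$ and $Z_i$. So $\|\Pi_i\phi_{i,B}\|_2^2$ is the average over $V$ of the quantity $\mathsf V$ for the conditional chain $U-X_i-Z_i$. Applying Lemma 6 conditionally on $V$,
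$$\mathbb E\phi_{i,B}\le\delta+K_\delta\|\Pi_i\phi_{i,B}\|_2^2\le\delta+2K_\delta\big(\|\Pi_i\phi_{i,A}\|_2^2+\|\phi_{i,B}-\phi_{i,A}\|_2^2\big).$$
Average over $A$, $R$ and $i\in R$. Then (13), (15) and Jensen's inequality give (14). ∎

Suppose $\log N_n=n^{o(1)}$. Put $k_0=\lceil\log n\cdot\log(2N_n+2)\rceil$ and $k_{j+1}=k_j^3$. Let $m$ be the largest index with $k_m<n$. Since $k_0=n^{o(1)}$, we have $m\to\infty$.

Some $j<m$ has $\psi(k_{j+1})-\psi(k_j)\le\log|\mathcal X|/m$. Applying (14) with $k=k_j$, and using the monotonicity of $\psi$,
$$\psi(k_0)\le\delta+CK_\delta\big(k_0^{-1}+m^{-1/4}\big).$$
Since $\delta$ is arbitrary, $\psi(k_0)\to0$ uniformly over the law of $X$.

Finally, $I(X_i;X_A|Z)\le\mathbb E\phi_{i,A}$ for $i\notin A$. The minimal posterior expected loss is 1-Lipschitz in total variation. Pinsker's inequality therefore gives
$$\Delta_n(k_0)\le k_0/n+\sup_{\text{laws of }X}\sqrt{\psi(k_0)/2}\longrightarrow0.$$
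By (7), $\mathsf R_n(N_n)\to0$. ∎

## 7. Proof of Theorem 3

Here $\mathcal B$ denotes the Bayes risk under normalized squared error. Let $\Gamma_n(N)$ be the supremum of $\mathcal B(Y)-\mathcal B(Y,J)$ over Markov chains $J-\theta-Y$ in which $\theta$ is finitely supported and $J$ takes at most $N$ values. As in (9),
$$\Gamma_n(NN')\le\Gamma_n(N)+\Gamma_n(N').$$

**Step 1: $\mathsf G_n=\Gamma_n$.** Taking the conditional posterior means as experts gives $\mathsf G_n\ge\Gamma_n$.

Conversely, fix the experts and a number $b>\Gamma_n(N)$. Under any finitely supported prior, let $J$ be the index of least risk at $\theta$. Then the posterior mean has average excess risk at most $\Gamma_n(N)$. Risk is convex in $g$, so the minimax theorem gives, for each finite parameter set, an estimator with excess risk at most $b$ on that set.

For each $\theta$, consider the estimators with excess risk at most $b$ at both $0$ and $\theta$. This set is convex and bounded in $L^2(\mathcal N(0,I_n))$, and it is closed by Fatou's lemma. Hence it is weakly compact. These sets have the finite intersection property, so one estimator lies in all of them.

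**Step 2: the upper bound.** This is a variant of the I-MMSE calculation [15]. Write $G=Y-\theta$, and define
$$m(y)=\mathbb E[\theta|Y=y],\qquad m_j(y)=\mathbb E[\theta|Y=y,J=j],\qquad\ell_j(y)=-\log P(J=j|Y=y).$$
Differentiating the Gaussian mixtures gives $\nabla\ell_j=m-m_j$, which is bounded. Gaussian integration by parts yields
$$\mathbb E\big[(\|G\|^2-n)\ell_J(Y)\big]=\mathbb E\langle G,m-m_J\rangle=\mathbb E\langle Y-m_J,m-m_J\rangle=\mathbb E\|m-m_J\|^2.$$
The second equality conditions on $(Y,J)$, and the third uses $\mathbb E[m_J|Y]=m$.

The right side equals $n\big(\mathcal B(Y)-\mathcal B(Y,J)\big)$. By Cauchy–Schwarz and (11), the left side is at most $\sqrt{2n}\,(\log N+2)$. The bound $\mathsf G_n\le1$ follows by taking $g(Y)=Y$.

**Step 3: the lower bound.** By subadditivity, it suffices to find $N_0=e^{O(\sqrt n)}$ with $\Gamma_n(N_0)\ge c$.

For uniform input on $\{\pm1\}^n$, the information density $\imath$ has mean $nI$ with $0<I<\log2$, and variance $O(n)$. Fix $\lambda\in(0,1/2)$ so small that Hamming balls of radius $\lambda n$ have uniform measure at most $e^{-n(I+\lambda)}$. Put $\delta=\lambda/10$, and choose $D$ with $\mathbb P(|\imath-nI|>D\sqrt n)\le\delta$.

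Draw $N_0=\lceil e^{(2D+2)\sqrt n}\rceil$ bins, each containing $M=\lceil e^{nI-(D+1)\sqrt n}\rceil$ independent uniform codewords. Let $\theta$ be a uniformly chosen entry, and let $J$ be its bin.

Given $J$, decode to a codeword in that bin with $\imath\ge nI-D\sqrt n$, or to any codeword if there is none. Averaged over the code, the error probability is at most
$$\delta+Me^{-nI+D\sqrt n}=\delta+o(1).$$
Hence $\mathbb E\,\mathcal B(Y,J)\le4\delta+o(1)$.

On the other hand, the probability that some Hamming ball of radius $\lambda n$ contains at least $n$ entries is at most $2^n(MN_0e^{-n(I+\lambda)})^n=o(1)$. Fix a code with no such ball, and any estimator based on $Y$. Consider the event that its sign vector is within distance $\lambda n$ of $\theta$ and $\imath(\theta,Y)\le nI+D\sqrt n$. This event has probability at most
$$\frac{n\,e^{nI+D\sqrt n}}{MN_0}\le ne^{-\sqrt n}.$$
Each wrong sign costs at least 1 in squared error. Averaging over the code gives $\mathbb E\,\mathcal B(Y)\ge\lambda(1-\delta)-o(1)$.

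So for large $n$, some code has $\mathcal B(Y)-\mathcal B(Y,J)\ge\lambda/2$. ∎
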